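\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\ensuremath{\textsc{opt}}}

\title{Two Short Proofs for Stochastic Weighted Matching\\ with Few Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{stochastic weighted matching} problem, each edge of a known weighted graph exists independently with probability $p$, and one has to find a heavy matching of existing edges while testing few edges at each vertex. Behnezhad and Reyhani [EC 2018] proved that a natural adaptive algorithm obtains a $(1-\epsilon)$-approximation on general graphs in $O(1/(\epsilon p^{4/\epsilon}))$ rounds, with one query per vertex in each round.

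We give two short and independent proofs of this theorem. The first takes half a page, cites nothing, and does without the augmenting components and normalized lengths of the original analysis. The second takes about a page and uses no alternating paths at all. It adds up the queried matchings, bounds one variance, and applies Edmonds' description of the matching polytope. It also shows that $O(1/(\epsilon^2p))$ rounds suffice, which removes the exponential dependence on $1/\epsilon$ and is optimal in $p$.
\end{abstract}

\section{Introduction}

We revisit the \emph{stochastic weighted matching} problem. An algorithm is shown a weighted graph in which only a hidden random subset of the edges is \emph{realized}. It learns whether an edge is realized by \emph{querying} it. Using few queries at each vertex, it should return a realized matching that is nearly as heavy as the best one.

A natural strategy is to be optimistic: assume that every edge not yet ruled out is realized, query a maximum weight matching, and repeat. The main theorem of Behnezhad and Reyhani~\cite{BR} says that this gives a $(1-\epsilon)$-approximation after a number of rounds that depends on neither the graph nor its weights.

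Our contribution is to prove that theorem more simply, for the same algorithm and in the same generality. Section~\ref{sec:first} contains the shortest proof we know. Section~\ref{sec:second} contains a proof of a different kind, which is also shorter than the original and gives an exponentially better bound. Either one proves the whole theorem.

\subsection{Applications}
The problem was introduced for kidney exchange~\cite{Blum}, where a query is a costly compatibility test between two donor--patient pairs. It also models labour markets, where a query is an interview~\cite{BR}. In both settings the weights express priorities, and each round of queries adds delay.

\subsection{The Model}
The input is a simple graph $G=(V,E)$, not necessarily bipartite, with weights $w_e\ge 0$, and a parameter $p\in(0,1]$. Each edge $e$ is realized independently with some probability $p_e\ge p$. Let $\mathcal{E}$ be the set of realized edges, and let $\nu(F)$ be the maximum weight of a matching in $F\subseteq E$. The benchmark is $\opt:=\E[\nu(\mathcal{E})]$. An \emph{adaptive} algorithm makes its queries in rounds, and may use earlier answers to choose the queries of a round.

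Throughout, $0<\epsilon<1$ and $a^+:=\max\{a,0\}$. For $y\in\mathbb{R}^E$ we write $y(F):=\sum_{e\in F}y_e$ and $w\cdot y:=\sum_e w_ey_e$.

\subsection{Related Work}
For unweighted graphs, Blum \textit{et al.}~\cite{Blum} obtained a $(1-\epsilon)$-approximation in $p^{-O(1/\epsilon)}$ rounds. Assadi, Khanna and Li~\cite{AKL} lowered this to $O(\log(1/\epsilon p)/\epsilon p)$. Yamaguchi and Maehara~\cite{YM} handled integer weights, with a bound that grows with the largest weight and, on general graphs, with $|V|$. The theorem of~\cite{BR} removed both dependences. Maehara and Yamaguchi~\cite{MY} later reproved it, again with $p^{-O(1/\epsilon)}$ rounds, as a special case of a result on exchange systems.

A single round of queries also suffices, by harder arguments. Behnezhad and Derakhshan~\cite{BD} showed this for weighted graphs, with a far larger constant number of queries per vertex. For unweighted graphs, Behnezhad~\cite{B26} recently reduced that number to $\mathrm{poly}(1/\epsilon)/p$.

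\section{Our Results and Techniques}

Our main purpose is a simple proof of the following statement, given formally as Theorem~\ref{thm:main}.

\begin{theorem}[Informal; \cite{BR}]
The optimistic algorithm is a $(1-\epsilon)$-approximation after $O(\frac{1}{\epsilon p^{4/\epsilon}})$ rounds.
\end{theorem}

The second proof gives the following stronger statement, given formally as Theorem~\ref{thm:poly}.

\begin{theorem}[Informal]
The optimistic algorithm is a $(1-\epsilon)$-approximation after $O(\frac{1}{\epsilon^2p})$ rounds.
\end{theorem}

To our knowledge, this is the first bound for arbitrary weights that is polynomial in $1/\epsilon$ and $1/p$ and independent of the graph. It settles the dependence on $p$ in an open question of~\cite{BR}, who observe that a star already requires $\Omega(\log(1/\epsilon)/p)$ queries when $p$ is small.

\paragraph{Intuition behind the first proof.}
Overlay the next queried matching on the best realized matching found so far, and discard every $k$-th edge of the former. This costs a $1/k$ fraction of its weight and leaves pieces of bounded size. Each piece is fully realized with constant probability, so in expectation one round closes a constant fraction of the remaining gap.

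\paragraph{Intuition behind the second proof.}
The average of the $R$ queried matchings is a fractional matching of expected weight at least $\opt$. Its only defect is that it uses some unrealized edges, each of them just once. So we count the \emph{first} use of an edge $0$ times if the edge is unrealized and $1/p_e$ times if it is realized. This preserves the expected weight and changes the average very little, so the result is still almost in the matching polytope.

\subsection{Comparison of Techniques with Prior Works}\label{sec:comparison}

Cutting alternating paths at regular intervals is not our idea. It is used in~\cite{BR}, and bounds on the total gain of disjoint short augmentations go back to Pettie and Sanders~\cite{PS}. In~\cite{BR}, each augmenting component gets its own spacing, set by its \emph{normalized length}, so that it keeps half of its gain. A second lemma must then show that components of small normalized length carry enough gain while the algorithm is far from optimal.

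Our first proof rests on noticing that no individual component has to keep any of its gain. One cut of the whole matching suffices, because only the total loss matters. Normalized lengths, the second lemma and the stopping argument then all disappear, and what remains is a linear inequality that holds in every round. An inequality of the same shape appears in~\cite{MY}. There it is derived from a theorem of Feldman \textit{et al.}~\cite{FNSW} on labelled families of paths, a colouring of their intersection graph, and a further random thinning. We need none of these.

The second proof shares only Observation~\ref{obs} with~\cite{BR}. It borrows three devices from the analysis of non-adaptive algorithms. Scaling realized edges by $1/p$, and treating small and large odd sets separately, appear in Behnezhad \textit{et al.}~\cite{BFHR}. Bounding the overload of a vertex by a variance, through $(a-b)^+\le a^2/4b$, appears in~\cite{B26}. What we add is to rescale only the first use of each edge, which makes the error a martingale, and to remove overload from the lightest edges first, which lets one variance bound handle all weights. The only result we use without proof is Edmonds' classical theorem, which involves neither randomness nor queries.

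\section{$(1-\epsilon)$-Approximation via an Adaptive Algorithm}\label{sec:first}

Algorithm~\ref{alg} is the algorithm analyzed in~\cite{BR}. Ties may be broken by any rule that does not look at the state of unqueried edges. The algorithm makes at most $R$ queries per vertex, in $R$ rounds, and computes $R+1$ maximum weight matchings.

\begin{algorithm}[h]
\caption{The optimistic algorithm with $R$ rounds.}\label{alg}
\begin{algorithmic}[1]
\State $E^*\gets E$
\For{$r=1,\dots,R$}
  \State Let $M_r$ be a maximum weight matching in $E^*$.
  \State Query the new edges of $M_r$, and delete the unrealized ones from $E^*$.
\EndFor
\State \Return the heaviest matching of edges found to be realized.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
If $R\ge 2/(\epsilon p^{4/\epsilon})$, then the output of Algorithm~\ref{alg} has expected weight at least $(1-\epsilon)\opt$.
\end{theorem}

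Let $W_r$ be the maximum weight of a matching among the edges found to be realized in the first $r$ rounds. Then $0=W_0\le\dots\le W_R\le\nu(\mathcal{E})$, and the output has weight $W_R$. The \emph{past} of round $r$ is everything that precedes its queries, including the choice of $M_r$. Given the past, each edge of $M_r$ is either known to be realized or new, and the new edges are realized independently with their original probabilities.

\begin{observation}\label{obs}
$\E[w(M_r)]\ge\opt$ for every $r$.
\end{observation}
\begin{proof}
No realized edge ever leaves $E^*$, so $w(M_r)\ge\nu(\mathcal{E})$.
\end{proof}

\subsection{Analysis}

\begin{lemma}\label{lem:step}
For every round $r$ and every integer $k\ge1$,
\[
\E[W_r-W_{r-1}]\ \ge\ p^{2k-2}\,\E\big[(1-\tfrac1k)\,w(M_r)-W_{r-1}\big].
\]
\end{lemma}

We first derive the theorem from the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
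Take $k=\lceil 2/\epsilon\rceil$. Then $2k-2\le4/\epsilon$, so $Rp^{2k-2}\ge2/\epsilon$. Sum Lemma~\ref{lem:step} over all rounds, using Observation~\ref{obs} and $W_{r-1}\le W_R$:
\[
\opt\ \ge\ \E[W_R]\ \ge\ Rp^{2k-2}\big((1-\tfrac1k)\opt-\E[W_R]\big).
\]
Hence $\E[W_R]\ge(1-\frac1k-\frac\epsilon2)\opt\ge(1-\epsilon)\opt$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Condition on the past, and let $O$ be a matching of weight $W_{r-1}$ among the edges known to be realized. The components of $O\cup M_r$ are paths and cycles. Number the edges of $M_r$ consecutively, one component after another, in order along each component. Obtain $M$ from $M_r$ by dropping the lightest of the $k$ residue classes modulo $k$. Then $w(M)\ge(1-\frac1k)w(M_r)$.

Call the components of $O\cup M$ \emph{pieces}. The $M$-edges of a piece form one run of consecutive numbers, or two runs if the piece wraps around a cycle. So a piece has at most $2k-2$ edges of $M$, and they are all realized with probability at least $p^{2k-2}$. When this happens for a piece $P$ whose gain $g_P:=w(M\cap P)-w(O\cap P)$ is positive, replace $O\cap P$ by $M\cap P$. The pieces are vertex disjoint, so the result is a matching, and its edges are known to be realized after round $r$. Therefore
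\[
\E[W_r-W_{r-1}\mid\text{past}]\ \ge\ p^{2k-2}\sum_P g_P^+\ \ge\ p^{2k-2}\sum_P g_P\ =\ p^{2k-2}\big(w(M)-W_{r-1}\big).
\]
Insert the bound on $w(M)$ and take expectations.
\end{proof}

\section{$(1-\epsilon)$-Approximation in Polynomially Many Rounds}\label{sec:second}

We now analyze the same algorithm without Lemma~\ref{lem:step}. Put $q:=(1-p)/p$.

\begin{theorem}\label{thm:poly}
If $R\ge\max\{1,\,7q/\epsilon^2\}$, then the output of Algorithm~\ref{alg} has expected weight at least $(1-\epsilon)\opt$.
\end{theorem}

This implies Theorem~\ref{thm:main} for all $p$ and $\epsilon$, because Bernoulli's inequality gives $p^{-4/\epsilon}=(1+q)^{4/\epsilon}\ge1+4q/\epsilon$.

\subsection{Tools for Analyzing Weighted Matchings}

Let $E_v$ be the set of edges at $v$, and let $E[S]$ be the set of edges with both ends in $S$.

\begin{theorem}[Edmonds~\cite{Edmonds}]\label{thm:edmonds}
Let $z\in\mathbb{R}^E_{\ge0}$ satisfy $z(E_v)\le1$ for every vertex $v$, and $z(E[S])\le k$ for every $k\ge1$ and every set $S$ of $2k+1$ vertices. Then $z$ is a convex combination of matchings. In particular, its support contains a matching of weight at least $w\cdot z$.
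\end{theorem}

To pass between weights and counts, let $E_{v,t}:=\{e\in E_v: w_e>t\}$. For every $a\in\mathbb{R}^E$,
\begin{equation}\label{eq:layers}
\sum_{e\in E_v}w_ea_e=\int_0^\infty a(E_{v,t})\,dt .
\end{equation}

\subsection{Analysis}

Let $x_e$ be the number of rounds $r$ with $e\in M_r$, and let $X_e$ be the indicator that $e$ is realized. Define
\[
y_e:=x_e+\Big(\frac{X_e}{p_e}-1\Big)\ \text{ if $e$ is queried},\qquad y_e:=0\ \text{ otherwise}.
\]
A queried edge that is unrealized is deleted at once, so it has $x_e=1$ and $y_e=0$. Thus $y$ is supported on edges found to be realized, and $0\le y_e\le x_e+q$ for every $e$.

Set $\delta:=2\epsilon/5$, so that $q\le\delta^2R$. The first lemma below says that $y$ is close to $x$. The second says that only overloaded vertices can obstruct the rounding of $y$.

\begin{lemma}\label{lem:noise}
For every fixed $F\subseteq E$, we have $\E[y(F)]=\E[x(F)]$ and $\E[(y(F)-x(F))^2]\le q\,\E[x(F)]$.
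\end{lemma}

\begin{lemma}\label{lem:round}
For every outcome of the queries,
\[
(1+\delta)^2R\,W_R\ \ge\ w\cdot y-\sum_v\int_0^\infty\big(y(E_{v,t})-(1+\delta)R\big)^+dt .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $F=E_{v,t}$. Since $x$ is a sum of $R$ matchings, $x(F)\le R$. By Lemma~\ref{lem:noise} and the inequality $(a-b)^+\le a^2/(4b)$, valid for $b>0$,
\[
\E\big[(y(F)-(1+\delta)R)^+\big]\ \le\ \E\big[(y(F)-x(F)-\delta R)^+\big]\ \le\ \frac{q\,\E[x(F)]}{4\delta R}\ \le\ \frac\delta4\,\E[x(F)].
\]
Integrate over $t$ and sum over $v$. By~\eqref{eq:layers}, the term subtracted in Lemma~\ref{lem:round} has expectation at most $\frac\delta2\E[w\cdot x]$. Lemma~\ref{lem:noise} for single edges and Observation~\ref{obs} give $\E[w\cdot y]=\E[w\cdot x]\ge R\cdot\opt$. Therefore
\[
\E[W_R]\ \ge\ \frac{1-\delta/2}{(1+\delta)^2}\,\opt\ \ge\ \Big(1-\frac{5\delta}{2}\Big)\opt\ =\ (1-\epsilon)\opt.\qedhere
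\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
Let $N_r$ be the set of edges of $F$ first queried in round $r$, and let $D_r:=\sum_{e\in N_r}(X_e/p_e-1)$. Then $y(F)-x(F)=\sum_rD_r$. The past of round $r$ determines $N_r$ and $D_1,\dots,D_{r-1}$. Given that past, the terms of $D_r$ are independent, with mean $0$ and variance $(1-p_e)/p_e\le q$. Hence $\E[D_r]=0$, $\E[D_sD_r]=0$ for $s<r$, and $\E[D_r^2]\le q\,\E|N_r|$. Since $\sum_r|N_r|\le x(F)$, both claims follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Start from $z=y$ and visit the vertices in turn. At $v$, decrease $z$ on the edges of $E_v$, exhausting lighter edges first, just until $z(E_v)\le(1+\delta)R$. This step takes at most $(y(E_{v,t})-(1+\delta)R)^+$ from $E_{v,t}$, for every $t$. By~\eqref{eq:layers}, the final value of $w\cdot z$ is at least the right-hand side of the lemma.

It remains to check that $z/((1+\delta)^2R)$ satisfies the hypotheses of Theorem~\ref{thm:edmonds}. The vertex constraints hold by construction. Let $|S|=2k+1$. If $2k\delta\ge1$, summing the vertex bounds gives
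\[
z(E[S])\ \le\ (1+\delta)R\,(k+\tfrac12)\ \le\ (1+\delta)^2Rk.
\]
If $2k\delta<1$, use $z_e\le x_e+\delta^2R$. Each $M_r$ has at most $k$ edges in $E[S]$, and $|E[S]|\le k(2k+1)$, so
\[
z(E[S])\ \le\ Rk+\delta^2R\,k(2k+1)\ \le\ (1+\delta+\delta^2)Rk\ \le\ (1+\delta)^2Rk.
\]
As $z$ is supported on edges found to be realized, Theorem~\ref{thm:edmonds} gives $(1+\delta)^2R\,W_R\ge w\cdot z$.
\end{proof}

\section{Open Problems \& Future Directions}

For $p\le1/2$, the number of queries per vertex that an adaptive algorithm needs on weighted graphs now lies between $\Omega(\log(1/\epsilon)/p)$ and $O(1/(\epsilon^2p))$. We do not know the right dependence on $\epsilon$. A natural target for Algorithm~\ref{alg} is $O(1/(\epsilon p))$, which would match the unweighted bound of~\cite{AKL} up to a logarithmic factor.

Both proofs need adaptivity for Observation~\ref{obs}. It would be interesting to know whether an equally short argument can give a $(1-\epsilon)$-approximation for weighted graphs with a single round of queries.

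\begin{thebibliography}{99}

\bibitem{AKL}
S.~Assadi, S.~Khanna, and Y.~Li.
The stochastic matching problem with (very) few queries.
In \emph{EC}, pages 43--60, 2016.

\bibitem{B26}
S.~Behnezhad.
Stochastic matching with polynomial degree.
arXiv:2611.03367, 2026.

\bibitem{BD}
S.~Behnezhad and M.~Derakhshan.
Stochastic weighted matching: $(1-\epsilon)$ approximation.
In \emph{FOCS}, 2020. arXiv:2004.08703.

\bibitem{BFHR}
S.~Behnezhad, A.~Farhadi, M.~Hajiaghayi, and N.~Reyhani.
Stochastic matching with few queries: New algorithms and tools.
In \emph{SODA}, 2019. arXiv:1811.03224.

\bibitem{BR}
S.~Behnezhad and N.~Reyhani.
Almost optimal stochastic weighted matching with few queries.
In \emph{EC}, pages 235--249, 2018. arXiv:1710.10592.

\bibitem{Blum}
A.~Blum, J.~P. Dickerson, N.~Haghtalab, A.~D. Procaccia, T.~Sandholm, and A.~Sharma.
Ignorance is almost bliss: Near-optimal stochastic matching with few queries.
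In \emph{EC}, pages 325--342, 2015.

\bibitem{Edmonds}
J.~Edmonds.
Maximum matching and a polyhedron with $0,1$-vertices.
\emph{Journal of Research of the National Bureau of Standards}, 69B:125--130, 1965.

\bibitem{FNSW}
M.~Feldman, J.~Naor, R.~Schwartz, and J.~Ward.
Improved approximations for $k$-exchange systems.
In \emph{ESA}, 2011.

\bibitem{MY}
T.~Maehara and Y.~Yamaguchi.
Stochastic monotone submodular maximization with queries.
arXiv:1907.04083, 2019.

\bibitem{PS}
S.~Pettie and P.~Sanders.
A simpler linear time $2/3-\epsilon$ approximation for maximum weight matching.
\emph{Information Processing Letters}, 91:271--276, 2004.

\bibitem{YM}
Y.~Yamaguchi and T.~Maehara.
Stochastic packing integer programs with few queries.
In \emph{SODA}, 2018. arXiv:1707.04020.

\end{thebibliography}

\end{document}
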